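\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{choice}[theorem]{Choice of constants}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\zz}{\mathbb Z}
\newcommand{\rr}{\mathbb R}
\newcommand{\ee}{\mathbb E}
\newcommand{\CAT}[1]{\mathrm{CAT}(#1)}
\newcommand{\coneoff}[1]{\widehat{#1}}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Incubulable pseudomanifolds with torus singularities]{Incubulable negatively curved $3$-pseudomanifolds with torus singularities}
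\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct finite-volume hyperbolic $3$-manifolds for which coning off the cusps gives a closed negatively curved $3$-pseudomanifold whose fundamental group has an infinite quasiconvex subgroup with property (T). More generally, the links of all singular points can be given any prescribed genus $g\geq 1$, and for each $g$ the groups fall into infinitely many quasi-isometry classes. The earlier examples of Manning and Ruffoni have singularities of very large genus, and they asked whether low genus forces cubulability. The answer is negative in every positive genus.
\end{abstract}

\maketitle

\section{Introduction}

By geometrization and the work of Kahn--Markovi\'c and Bergeron--Wise \cite{KM12,BW12}, the fundamental group of a closed negatively curved $3$-manifold is \emph{cubulable}: it acts properly and cocompactly on a $\CAT 0$ cube complex. We show that the simplest orientable singularities are enough to make this fail.

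Let $M$ be a compact $3$-manifold with orientable boundary. Attaching a cone to each boundary component gives a \emph{closed $3$-pseudomanifold} $\coneoff M$. A cone point is \emph{singular} if its link has positive genus. We call $\coneoff M$ \emph{negatively curved} if it carries a locally $\CAT{-1}$ metric, in which case $\pi_1(\coneoff M)$ is word hyperbolic. Such metrics were built by Mosher--Sageev when $M$ is hyperbolic with large cusps \cite{MS97} (see also \cite{FM10}), and by Kelln--Manning when $M$ is hyperbolic with suitable totally geodesic boundary \cite{KeM25}.

Manning and Ruffoni \cite[Theorem 1.3]{MR26} found negatively curved closed $3$-pseudomanifolds whose fundamental groups contain infinite quasiconvex subgroups with property (T), and so are not cubulable. The links of their singular points contain expanders of large girth. These links have very large genus, which tends to infinity along the sequence of examples. This led them to the following problem.

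\begin{question}[{\cite[Question 6.3]{MR26}}]\label{q:genus}
Is there a $g\geq 1$ such that $\pi_1(\coneoff M)$ is cubulable whenever $\coneoff M$ is negatively curved and all its links have genus at most $g$?
\end{question}

We answer this in the negative, by obtaining their conclusion in every positive genus.

\begin{theorem}\label{thm:main}
For every $g\geq 1$ there is a sequence of compact orientable $3$-manifolds $M_n$, all of whose boundary components have genus $g$, with the following properties.
\begin{enumerate}
\item\label{item:hyp} $M_n$ is hyperbolic: its interior has a complete metric of finite volume if $g=1$, and it has totally geodesic boundary if $g\geq2$.
\item\label{item:neg} The closed $3$-pseudomanifold $\coneoff M_n$ is negatively curved.
\item\label{item:T} Some infinite quasiconvex subgroup of $\pi_1(\coneoff M_n)$ has property (T).
\item\label{item:qi} No two of the groups $\pi_1(\coneoff M_n)$ are quasi-isometric, and $\chi(\coneoff M_n)\to\infty$.
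\end{enumerate}
\end{theorem}

The range of $g$ is optimal, since $g=0$ is the case of closed $3$-manifolds.

\begin{corollary}\label{cor:main}
The groups $\pi_1(\coneoff M_n)$ of Theorem~\ref{thm:main} have no proper action on a $\CAT0$ cube complex, fail the Haagerup property, and are not virtually RFRS.
\end{corollary}

Most of the work goes into a statement about $2$-complexes.

\begin{theorem}\label{thm:complex}
There is a finite, piecewise hyperbolic, locally $\CAT{-1}$ $2$-complex $Y$ such that every vertex link of $Y$ embeds in the torus, and $\pi_1(Y)$ is infinite and has property (T).
\end{theorem}

\begin{remark}[The role of the metric]
As noted in \cite[\S6]{MR26}, a singular point can be split into points of lower genus without changing the homotopy type. So the difficulty in Question~\ref{q:genus} lies in keeping the curvature negative. The general thickenings of Jankiewicz--Schreve \cite{JS26} preserve asphericity, but do not control curvature. Theorem~\ref{thm:complex} has a classical nonpositively curved analogue, because the link of an $\widetilde A_2$ building of order $2$ embeds in the torus. Those buildings contain flats.
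\end{remark}

\begin{remark}[Quasi-isometry classes]
Item \eqref{item:qi} settles, for our examples, the analogue of \cite[Question 6.2]{MR26}. We distinguish the groups by conformal dimension, as was done for Coxeter groups with Pontryagin sphere boundary in \cite{FGLS25,CDSS25}.
\end{remark}

\subsection*{Outline of the paper}
The overall plan is that of \cite{MR26}: we embed a $2$-complex with property (T) as a locally convex subspace of a pseudomanifold. The complex and the embedding are both different.

After the preliminaries of \S\ref{sec:prelim}, we build in \S\ref{sec:seed} a triangle complex $K$ whose links are obtained from an $8$-cycle by a sequence of elementary moves. These links inherit the small spectral gap of the $8$-cycle, so the criterion of \.Zuk and Ballmann--\'Swi\k{a}tkowski \cite{Zuk96,BS97} does not apply. We prove a criterion for property (T) that allows a small gap, provided the troublesome eigenfunctions at the two ends of each edge are uncorrelated.

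In \S\ref{sec:blowup} we undo the moves one at a time. This replaces each vertex of $K$ by a cluster of vertices whose links embed in the torus, and preserves the link condition. In \S\ref{sec:thicken} we thicken the resulting complex and close it up with no singular points other than copies of its vertices. We assemble the proofs in \S\ref{sec:proofs}, and list some remaining problems in \S\ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Complexes and links}
We use \cite{BH99} for standard facts about curvature bounds. A \emph{polygonal complex} is a finite connected $2$-complex made of convex Euclidean polygons glued isometrically along edges, in which each edge is used at least twice. Angles equal to $\pi$ are allowed, and such corners are called \emph{flat}.

The link $L_v$ of a vertex $v$ is a metric graph. It has a vertex for each end of an edge at $v$, and an edge for each corner at $v$, whose length is the angle. We call $v$ \emph{large} if every cycle of $L_v$ has length greater than $2\pi$, and \emph{flat} if every cycle of $L_v$ contains two flat corners. We use the same terms for complexes of hyperbolic polygons. Such a complex is locally $\CAT{-1}$ if all its vertices are large.

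Suppose each $L_v$ is embedded in a closed connected oriented surface $S_v$. Then each end of an edge determines a cyclic order on the polygons along that edge. The embeddings are \emph{coherent} if the two ends of every edge give opposite orders.

\subsection{Eigenvalues of covers}
A \emph{weighted graph} is a finite simple bipartite graph with positive edge weights that sum to $1$ at each vertex. We write $A$ for its weighted adjacency operator. Its \emph{gap} is the smallest eigenvalue of $1-A$ on functions of mean zero. Given a map of graphs $\Lambda'\to\Lambda$, a function on the vertices of $\Lambda'$ is \emph{new} if it sums to zero on each fiber.

\begin{theorem}[{\cite[Theorem 1.4]{MSS15}}]\label{thm:MSS}
Let $\xi_1,\dots,\xi_r$ be independent, finitely supported random vectors in $\mathbb C^d$ with $\sum\ee\,\xi_i\xi_i^*=1$ and $\ee\|\xi_i\|^2\leq\delta$ for all $i$. Then $\|\sum\xi_i\xi_i^*\|\leq(1+\sqrt\delta)^2$ with positive probability.
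\end{theorem}

\begin{lemma}\label{lem:fourfold}
A weighted graph with all weights at most $w$ has a $4$-sheeted cover, possibly disconnected, on whose new functions $A$ has norm at most $2\sqrt{2w}+2w$.
\end{lemma}
\begin{proof}
For an edge $e=ab$ of weight $w_e$ put $\xi_e=\sqrt{w_e}(\delta_a+s_e\delta_b)$, where the $s_e$ are independent uniform signs. Then $\sum\xi_e\xi_e^*=1+A_s$, where $A_s$ is the signed adjacency operator. By Theorem~\ref{thm:MSS}, some choice of signs gives $A_s\leq 2\sqrt{2w}+2w$. This also bounds $\|A_s\|$, because the graph is bipartite. The operator $A_s$ describes the action of $A$ on the new functions of the double cover defined by $s$. Now repeat the argument for that cover.
\end{proof}

We also need the following special case of the main theorem of \cite{BC19}.

\begin{theorem}[Bordenave--Collins]\label{thm:BC}
Fix a finite connected $k$-regular graph. Form a $d$-sheeted cover by choosing an independent uniform bijection between the two fibers over each edge. With probability tending to $1$ as $d\to\infty$, the unweighted adjacency operator of the cover has norm at most $2\sqrt{k-1}+1$ on new functions.
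\end{theorem}

\section{The seed \texorpdfstring{$K$}{K} with property (T)}\label{sec:seed}

\subsection{A criterion for links with a small gap}
Let $K$ be a finite connected complex of embedded triangles in which every edge lies in exactly $k$ triangles. The vertices of $L_v$ are the oriented edges starting at $v$. Let $A_v$ be the operator that averages over neighbors in $L_v$. If $e$ is an oriented edge of a triangle $t$, let $\bar e$ be its reverse, and let $e^t$ be the other side of $t$ starting at the same vertex as $e$.

The next result belongs to Garland's method \cite{Gar73}. Other refinements of that method, which compare the gaps at different vertices, appear in \cite{EJ10,Opp11}.

\begin{proposition}\label{prop:criterion}
Let $0<\gamma\leq1$ and $0\leq\varepsilon<\frac34\gamma^3$. Suppose that for each vertex $v$ there is an $A_v$-invariant space $O_v$ of real functions on the vertices of $L_v$, and that the following hold.
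\begin{enumerate}
\item\label{c:gap} $A_v\leq1-\gamma$ on functions of mean zero.
\item\label{c:new} $A_v$ has norm at most $\varepsilon$ on $O_v^\perp$.
\item\label{c:ind} If $e$ is an edge from $u$ to $v$, $\phi\in O_u$ and $\phi'\in O_v$, then $\phi(e^t)$ and $\phi'(\bar e^{\,t})$ are uncorrelated when $t$ is a uniformly random triangle containing $e$.
\end{enumerate}
Then $\pi_1(K)$ has property (T).
\end{proposition}

\begin{proof}
By Shalom's theorem \cite[Theorem 3.2.1]{BHV08}, it suffices to show that the reduced first cohomology of $\pi_1(K)$ vanishes for each unitary representation. Regard the representation space $H$ as a real Hilbert space. Let $\mathcal H$ be the space of equivariant $H$-valued functions on the oriented edges of the universal cover, with the inner product averaged over orbits. Thus $\mathcal H\cong\bigoplus_v\ell^2(L_v)\otimes H$. Put
\[A=\bigoplus_v A_v\otimes1,\qquad \Delta=1-A,\qquad (Jf)(e)=f(\bar e).\]
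These operators are self-adjoint.

Reduced cohomology is represented by harmonic cocycles. These are the $f\in\mathcal H$ with $Jf=-f$ that sum to zero around each triangle and have mean zero on each link. We must show that such an $f$ vanishes.

Name the sides of a triangle by their endpoints, and let $\ee$ denote the average over orbits of triangles with ordered vertices $u,v,w$. For $q,p\in\mathcal H$ set
\[\Cov(q,p)=\ee\langle q(uw),p(vw)\rangle-\langle Aq,JAp\rangle.\]
This is the covariance of $q(uw)$ and $p(vw)$ over the triangles on a fixed edge $uv$, averaged over that edge. Hence $|\Cov(q,p)|\leq\|q\|\|p\|$. By \eqref{c:ind}, it vanishes when $q$ and $p$ both lie in $\mathcal O=\bigoplus_v O_v\otimes H$.

Let $p=Af$. Averaging $f(uv)=f(uw)-f(vw)$ over the triangles on $uv$ gives $f=p-Jp$. Therefore
\begin{equation}\label{eq:zuk}
Jp=-\Delta f\qquad\text{and}\qquad\|f\|^2=2\langle f,Af\rangle.
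\end{equation}
The second identity is the one used in \cite{Zuk96,BS97}. To obtain another, substitute $f=p-Jp$ back into the cocycle relation:
\[\bigl[p(uv)-p(uw)\bigr]+\bigl[p(vw)-p(vu)\bigr]+\bigl[p(wu)-p(wv)\bigr]=0.\]
By \eqref{c:gap} there is a unique $q$ of mean zero on each link with $\Delta q=p$. Take the inner product of the last relation with $q(uv)$ and average. The three brackets contribute
\[\langle q,\Delta p\rangle,\qquad-\langle q,J\Delta p\rangle,\qquad\langle Aq,J\Delta p\rangle-\Cov(q,p).\]
Using \eqref{eq:zuk}, we get
\[\Cov(q,p)=\|p\|^2-\langle Jp,\Delta p\rangle=\langle f,(A^2+A\Delta^2)f\rangle.\]
Now $A^2+A\Delta^2=\Delta^2(1+A)+(2A-1)$, and $1+A\geq0$. So \eqref{c:gap} and \eqref{eq:zuk} give
\[\Cov(q,p)=\langle f,\Delta^2(1+A)f\rangle\geq\gamma^2\langle f,(1+A)f\rangle=\tfrac32\gamma^2\|f\|^2.\]

Let $p'$ and $q'$ be the components of $p$ and $q$ in $\mathcal O^\perp$. By \eqref{c:gap} and \eqref{c:new},
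\[\|p\|\leq\|f\|,\quad\|p'\|\leq\varepsilon\|f\|,\quad\|q-q'\|\leq\gamma^{-1}\|f\|,\quad\|q'\|\leq\varepsilon\gamma^{-1}\|f\|.\]
Consequently
\[\Cov(q,p)=\Cov(q',p)+\Cov(q-q',p')\leq2\varepsilon\gamma^{-1}\|f\|^2.\]
Since $\varepsilon<\frac34\gamma^3$, the two estimates force $f=0$.
\end{proof}

\subsection{A tower of graphs over the \texorpdfstring{$8$}{8}-cycle}\label{sec:tower}
Bilu and Linial \cite{BL06} built expanders from towers of double covers. We use a variant in which the valence grows. An \emph{induced matching} is a set of disjoint edges such that no other edge joins two of their endpoints.

\begin{definition}\label{def:doubling}
Let $F$ be a nonempty induced matching in a connected weighted graph $\Lambda$, and take a $4$-sheeted cover of $\Lambda$. For each $ab\in F$, number its lifts $a_ib_i$ with $i\in\zz/4$, and add the edges $a_ib_{i+1}$. Give each edge of the resulting $8$-cycle half the weight of $ab$. We call the weighted graph $\Lambda'$ so obtained a \emph{doubling of $\Lambda$ along $F$}.
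\end{definition}

The graph $\Lambda'$ is connected, since each $8$-cycle meets every component of the cover. Pulling back functions along $\Lambda'\to\Lambda$ commutes with $A$.

Suppose that all weights of $\Lambda$ are at most $w$, and use the cover from Lemma~\ref{lem:fourfold}. Passing from this cover to $\Lambda'$ changes at most two entries in each row of $A$, each by at most $w/2$. Hence
\begin{equation}\label{eq:new}
\|A\|\leq 2\sqrt{2w}+3w\leq6\sqrt w\quad\text{on the new functions of }\Lambda'\to\Lambda.
\end{equation}

We now define connected $2^m$-regular graphs $\Lambda_m$ with all weights equal to $2^{-m}$. Let $\Lambda_1$ be the $8$-cycle. Given $\Lambda_m$, go through its edges one at a time. At each step, double the current graph along the full preimage of the given edge, in such a way that \eqref{eq:new} holds. This preimage is an induced matching, because $\Lambda_m$ is simple and the edge has not been treated before. The final graph is $\Lambda_{m+1}$. The map $\Lambda_{m+1}\to\Lambda_m$ is two-to-one on the set of edges at each vertex.

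\begin{choice}\label{choice}
Let $\gamma$ be the smaller of $\frac12$ and the gap of $\Lambda_8$. Fix $m\geq8$ so that $\varepsilon=6\cdot2^{-m/2}$ is less than $\frac34\gamma^3$. Let $k=2^{2m}$.
\end{choice}

Since $6\cdot2^{-4}<\frac12$, estimate \eqref{eq:new} shows that $\Lambda_{2m}$ has gap at least $\gamma$. It also shows that $A$ has norm at most $\varepsilon$ on the new functions of $\Lambda_{2m}\to\Lambda_m$.

\subsection{Gluing the triangles}

\begin{proposition}\label{prop:seed}
There is a finite connected triangle complex $K$ such that every vertex link covers $\Lambda_{2m}$, $\chi(K)>1$, and $\pi_1(K)$ has property (T).
\end{proposition}

\begin{proof}
Let $E$ be the edge set of $\Lambda_{2m}$. Write $e^+$ and $e^-$ for the endpoints of $e\in E$ in the two parts of the bipartition. At each vertex, identify the $k$ incident edges with $(\zz/2^m)^2$, so that the first coordinate determines the image in $\Lambda_m$.

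If $e$ has coordinates $(x,y)$ at $a=e^+$, and $e'$ has coordinates $(x',y')$ at $b=(e')^-$, define the \emph{type} of the pair $(e,e')$ to be
\[(a,\ b,\ x'-y,\ y'-x).\]
There are $k$ pairs of each type. Among them, $e$ runs once through the edges at $a$, and $e'$ runs once through the edges at $b$.

\smallskip\noindent\emph{The complex.}
For a large integer $n$, take $n$ triangles for each $(e_1,e_2,e_3)\in E^3$. For $j\in\zz/3$, label corner $j$ of these triangles by $e_j$. Side $j$ joins corners $j$ and $j+1$, and is labeled $(e_j,e_{j+1})$. For each $j$, each label is carried by $\nu=|E|n$ sides. Number these from $1$ to $\nu$ uniformly at random, independently for each $j$ and each label.

Identify the $j$th sides that have the same type and the same number. Identify all $j$th corners to a vertex $v_j$. In the resulting complex $K$ every edge lies in $k$ triangles, so
\[\chi(K)=3+(1-3/k)|E|^3n>1.\]
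The corner labels define covering maps $L_{v_j}\to\Lambda_{2m}$ of degree $|E|\nu$.

Let $O_{v_j}$ consist of the functions pulled back from $\Lambda_m$. Consider the $k$ triangles along an edge from $v_j$ to $v_{j+1}$. They are parametrized by the coordinates $(x,y)$ of their $j$th corner. On these triangles, a function from $O_{v_j}$ depends only on $x$. A function from $O_{v_{j+1}}$ depends only on $x'$, and hence only on $y$. This proves condition \eqref{c:ind} of Proposition~\ref{prop:criterion}.

\smallskip\noindent\emph{The spectrum of the links.}
Fix $j$. Each fiber of $L_{v_j}\to\Lambda_{2m}$ is divided by type into $|E|$ blocks of size $\nu$. Over $e\in E$, the cover is given by a bijection $\sigma_e$ between two fibers. For a triangle with $e_j=e$, the blocks containing its two sides at $v_j$ determine, and are determined by, $e_{j-1}$ and $e_{j+1}$. Thus $\sigma_e$ is \emph{balanced}: it sends exactly $n$ points of each block to each block.

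Any two balanced bijections differ by block-preserving permutations of the source and target. It follows that the $\sigma_e$ are uniform among balanced bijections. They are independent, since they use different numberings.

We compare $\sigma_e$ with a uniform bijection $\tau_e$. The number of points that $\tau_e$ sends from one given block to another is hypergeometric, with mean $n$ and variance at most $n$. By deleting the excess pairs and rematching the freed points, we can make $\tau_e$ balanced with an expected $O(\sqrt n)$ changes. Compose both bijections with the same uniform block-preserving permutations of the source and target. This couples $\tau_e$ with $\sigma_e$ so that any given point of either fiber has different partners under the two with probability $O(n^{-1/2})$.

Do this independently for each $e$. There are $O(n)$ vertices, and each is affected over three or more edges with probability $O(n^{-3/2})$. So with probability tending to $1$, no vertex is affected over more than two edges. The two unweighted adjacency matrices then differ by a symmetric matrix with absolute row sums at most $4$, hence with norm at most $4$. By Theorem~\ref{thm:BC}, with probability tending to $1$ the norm of $A_{v_j}$ on the new functions of $L_{v_j}\to\Lambda_{2m}$ is at most
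\[(2\sqrt k+5)/k\leq6/\sqrt k\leq\varepsilon.\]
Choose an outcome for which this holds for all three $j$. By Choice of constants~\ref{choice}, conditions \eqref{c:gap} and \eqref{c:new} of Proposition~\ref{prop:criterion} hold as well.
\end{proof}

\section{Blowing up vertices with controlled curvature}\label{sec:blowup}

We call a vertex \emph{good} if it is large or flat and its link embeds in the torus. In this section we change $K$ by homotopy equivalences until all its vertices are good.

\subsection{Blow-ups}
Let $v$ be a vertex of a polygonal complex $X$, with no flat corner at $v$. A \emph{blow-up} at $v$ is specified by the following data:
\begin{itemize}
\item a \emph{core} $Z$, which is a segment or a finite contractible complex of convex Euclidean polygons;
\item for each vertex $x$ of $L_v$, a vertex or closed edge $Z_x$ of $Z$;
\item for each edge $xy$ of $L_v$, vertices $p\in Z_x$ and $q\in Z_y$ that are equal or joined by an edge of $Z$.
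\end{itemize}
Subdivide the edge of $X$ in direction $x$ at a point $x'$ near $v$. Replace $v$ by $Z$, and replace each segment $[v,x']$ by the cone on $Z_x$ with apex $x'$. When $Z_x$ is an edge, this cone is a new triangle, which we call a \emph{sliver}. Reattach the old polygons, replacing each boundary path $x'vy'$ by $x'pqy'$, or by $x'py'$ if $p=q$.

The resulting complex $X'$ is homotopy equivalent to $X$. Indeed, the union of $Z$ and the cones is contractible, and collapsing it gives the same space as collapsing $\bigcup_x[v,x']$ in $X$. In both blow-ups used below, every edge of $X'$ is again used at least twice.

We also prescribe \emph{target angles}. If $p\neq q$, an old corner of angle $\alpha$ has become two corners, and we choose their targets in $(0,\pi)$ with sum $\pi+\alpha$. For a sliver we choose base angles in $(0,\pi)$ with sum $\pi$, and the target at the apex is $0$. The old polygons have target $\pi$ at the points $x'$. Every other corner has as its target the angle it had in $X$ or $Z$.

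\begin{lemma}\label{lem:realize}
The cells of $X'$ can be realized as convex Euclidean polygons with matching edge lengths, so that all angles are as close as desired to their targets, and all corners with target $\pi$ are flat. The vertices $x'$ are then good.
\end{lemma}

\begin{proof}
Scale $Z$ by a small $\delta>0$. If $Z_x$ is a vertex, give its cone the length of $[v,x']$. Otherwise, give one long side of the sliver that length, and give the adjacent base angle its target value. The other long side differs in length by $O(\delta)$, and the remaining angles converge to their targets as $\delta\to0$.

Describe an old polygon by the vectors of its maximal straight sides, which sum to zero. Insert the new sides of length $O(\delta)$ in the directions given by the targets, and adjust the lengths of the old sides by the required amounts $O(\delta)$. The sum of the vectors is now $O(\delta)$. By the inverse function theorem, we can make it zero by rotating two nonparallel old sides through angles $O(\delta)$. The turning angles remain positive with sum $2\pi$, so the polygon remains convex. No length was changed in this last step, so the polygons can be treated independently.

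The link of $x'$ has at most three vertices, so it is planar. Each of its cycles passes through the direction pointing away from $Z$, and all corners adjacent to that direction are flat.
\end{proof}

A blow-up does not change the links of the other old vertices as graphs, and flat vertices stay flat. We always choose $\delta$ small enough to preserve the finitely many strict inequalities between angles that are in use. It therefore suffices to check such inequalities for the targets.

\subsection{Undoing covers and doublings}

\begin{definition}\label{def:join}
A \emph{join vertex} is a vertex without flat corners whose link is a complete bipartite graph $K_{r,s}$ admitting a \emph{model}. A model is an $r\times s$ matrix with entries in $(0,\pi)$, regarded as edge lengths for $K_{r,s}$, such that:
\begin{enumerate}
\item each entry is strictly smaller than the corresponding angle;
\item every cycle has length at least $2\pi$ in the model;
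\item there are at most two distinct rows and at most two distinct columns.
\end{enumerate}
\end{definition}

Join vertices are large. We will produce models from the following observation.
\begin{equation}\label{eq:model}\tag{$*$}
\parbox{0.85\linewidth}{Suppose $x_i\in(0,\pi)$ and $x_i+x_{i'}\geq\pi$ for all $i\neq i'$. If a matrix has one column $(\pi-x_i)_i$ and all its other columns equal $(x_i)_i$, then every cycle has length at least $2\pi$.}
\end{equation}
Indeed, passing through a column $(x_i)_i$ costs at least $\pi$. A cycle that does so only once is a $4$-cycle through the exceptional column, and has length exactly $2\pi$.

\begin{lemma}\label{lem:undo}
Let $\Lambda$ be a connected weighted graph with all valences at least $2$. Suppose that $L_v$, as a graph, is a finite cover of $\Lambda$ or a doubling of $\Lambda$ along $F$, and that all angles at $v$ lie in $(\pi/4,\pi/2)$. Then there is a blow-up at $v$ in which one new vertex $o$ has link $\Lambda$ and all its angles in $(\pi/4,\pi/2)$, while every other new vertex is good or a join vertex.
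\end{lemma}

\begin{proof}
In the case of a cover, put $F=\emptyset$. Choose $\psi>\pi/4$ and $\eta>0$ so that $\alpha>\psi+4\eta$ for every angle $\alpha$ at $v$.

\smallskip\noindent\emph{The core.}
Take the Euclidean cone on $\Lambda$ with apex $o$, giving every sector the angle $\psi$. On the ray of each vertex $a$ of $\Lambda$ mark a point, also called $a$. Place it at distance $1$ from $o$ if $a$ is an endpoint of an edge of $F$, and at distance $\cos\psi$ otherwise. The core $Z$ consists of the triangles $oab$ for $ab\notin F$ and the rhombi $o\,a\,t_e\,b$ for $e=ab\in F$.

For $e=ab$, let $\kappa(a,e)$ be the angle at $a$ of the corresponding polygon. Since $F$ is an induced matching, there are only the following cases.
\begin{itemize}
\item If $a$ is an endpoint of an edge of $F$, then $\kappa(a,e)=\pi-\psi$ for that edge, and $\kappa(a,e)=\pi/2-\psi$ for all others.
\item Otherwise, $\kappa(a,e)$ is $\pi/2$ or $(\pi-\psi)/2$.
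\end{itemize}
As $\psi>\pi/4$, in both cases
\begin{equation}\label{eq:kappa}
\kappa(a,e)+\kappa(a,e')\leq\pi\qquad\text{for }e\neq e'.
\end{equation}

\smallskip\noindent\emph{The blow-up.}
Let $x$ be a vertex of $L_v$ over $a$. If $a$ lies on $e\in F$, put $Z_x=[a,t_e]$. Give this sliver the targets $\beta=\psi+2\eta$ at $a$ and $\pi-\beta$ at $t_e$. Otherwise put $Z_x=a$.

For a corner over $e\in F$, take $p=q=t_e$. For a corner of angle $\alpha$ over $e=ab\notin F$, take $p=a$ and $q=b$, with targets
\[\pi-\kappa(a,e)+\frac{\alpha-\psi}2\qquad\text{and}\qquad\pi-\kappa(b,e)+\frac{\alpha-\psi}2.\]
These sum to $\pi+\alpha$. They are less than $\pi$, since $\kappa\geq\pi/2-\psi>\alpha-\psi$.

\smallskip\noindent\emph{The links.}
The link of $o$ is $\Lambda$, with all targets equal to $\psi$.

The link of $a$ is complete bipartite. Its rows correspond to the edges $e$ of $\Lambda$ at $a$. One column is the direction of $o$, with targets $\kappa(a,e)$. The other columns are the directions of the points $x'$ for $x$ over $a$, with targets at least $\pi-\kappa(a,e)+2\eta$. By \eqref{eq:kappa}, we may apply \eqref{eq:model} with $x_e=\pi-\kappa(a,e)+\eta$. Since $\kappa(a,\cdot)$ takes at most two values, this gives a model. So $a$ is a join vertex.

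For $e=ab\in F$, the link of $t_e$ contains the $8$-cycle of $L_v$ over $e$, with its old angles. It has two further vertices, the directions of $a$ and $b$, joined by an edge of length $\psi$. \emph{Spokes} of length $\pi-\beta$ join the first of these to the four vertices $a_i$, and the second to the four vertices $b_i$. Without the edge of length $\psi$ this graph is planar, so the whole graph embeds in the torus.

A cycle in this link uses zero, two or four spokes. Let $\alpha$ be the least old angle. With no spokes, the length is at least $8\alpha>2\pi$. With four, it is at least $4(\pi-\beta)>2\pi$. With two, it is at least one of
\[2(\pi-\beta)+2\alpha\qquad\text{and}\qquad2(\pi-\beta)+\psi+\alpha,\]
according to whether or not the spokes share an endpoint. Both exceed $2\pi$, because $\alpha>\psi+4\eta$. Hence $t_e$ is good.
\end{proof}

\subsection{Splitting join vertices}

\begin{lemma}\label{lem:join}
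A join vertex can be replaced by good vertices through finitely many blow-ups.
\end{lemma}

\begin{proof}
Let the link be $K_{r,s}$ with $r\geq s$. We induct on $r+s$. If $r\leq3$, the link embeds in the torus and the vertex is already good. Otherwise two rows of the model agree. Say rows $1$ and $2$ both equal $(x_j)_j$. The $4$-cycles through these rows show that $x_j+x_{j'}\geq\pi$ for $j\neq j'$. Choose $\eta>0$ so that all angles exceed their model values by more than $2\eta$.

Blow up with core a segment $[v',v'']$. Assign $v''$ to rows $1$ and $2$, assign $v'$ to the other rows, and assign the whole segment to each column. Send each old corner to the vertex of its row. Give the sliver of column $j$ the targets $x_j+\eta$ at $v'$ and $\pi-x_j-\eta$ at $v''$.

The link of $v'$ is $K_{r-1,s}$, and the old model with one of the two equal rows deleted is a model for it. The link of $v''$ is $K_{3,s}$. By the transpose of \eqref{eq:model}, it has a model with rows
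\[(x_j+2\eta)_j,\qquad(x_j+2\eta)_j,\qquad(\pi-x_j-2\eta)_j.\]
Both are join vertices with a smaller value of $r+s$.
\end{proof}

\begin{proposition}\label{prop:hyperbolize}
Let $X$ be a polygonal complex each of whose vertices is good or a join vertex. Then $X$ is homotopy equivalent to a finite complex of hyperbolic triangles in which every edge is used at least twice, every vertex is large, and the links have coherent embeddings in tori. This complex has at least as many vertices as $X$, and one of its links is a circle.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:join} we may assume that all vertices are good. Embed each link in an oriented torus.

To make the embeddings coherent, we subdivide edges. A subdivision point is flat, and its link consists of two vertices joined by parallel edges. This graph embeds in the sphere with any pair of opposite cyclic orders at its two vertices. By rerouting one edge over a handle, we can transpose two consecutive entries in one of the orders. Any two cyclic orders are related by such transpositions. So finitely many subdivision points on each edge give coherent embeddings in tori.

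Next cut each polygon into triangles, using diagonals between nonflat corners. Replace these by triangles of curvature $-\lambda$ with the same side lengths. For small $\lambda>0$, the polygons remain convex, flat corners remain flat, and large vertices remain large. Thus all cycles in all links have length at least $2\pi$.

Finally we gain excess angle by comparison, as in \cite{Bro16}. Forget the diagonals, and triangulate each polygon by coning from an interior point. The old links are only subdivided, and the new links are circles of length $2\pi$. The new edges lie in two triangles each, so they impose no condition on cyclic orders. Replace each triangle by the triangle of curvature $-\lambda/2$ with the same side lengths. Every angle strictly increases, so every vertex becomes large. Now rescale.
\end{proof}

\section{Thickening with prescribed links}\label{sec:thicken}

The reflection construction of \cite{MR26} enlarges the links of the singular points. We instead fix these links first, and close up the space far away from them.

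\subsection{Metrics on the links}

\begin{lemma}\label{lem:surface}
Let $L$ be a finite metric graph with all valences at least $2$ and girth greater than $2\pi$, embedded in a closed connected orientable surface $S$. Then $S$ has a $\CAT1$ metric with the following properties.
\begin{enumerate}
\item It is smooth and Riemannian away from the vertices of $L$.
\item On each side of $L$ there is a collar with metric $d\rho^2+\cos^2\!\rho\,ds^2$, where $s$ is the given arclength on $L$.
\item Every geodesic of length less than $\pi$ with endpoints in $L$ lies in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose $c<1$ with $c\cdot\operatorname{girth}(L)>2\pi$. Each boundary circle of a regular neighborhood of $L$ follows a closed nonbacktracking path in $L$, say of length $\ell$. Attach to $L$ along this path an annulus $(\rr/\ell\zz)\times[0,T]$ with metric $d\rho^2+f(\rho)^2ds^2$. Here $f$ is smooth and satisfies
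\[f=\cos\rho\ \text{ near }0,\qquad f\geq c,\qquad f''\geq-f,\]
and $f$ is constant on a final interval of length $2\pi$. By taking $T$ large, we can make the final constant any sufficiently large number.

Give the rest of $S$, which we call the cap, a metric that is a product near its boundary. Scale it up, and choose the final constants to match. For a large enough scale, the curvature is at most $1$ and no closed geodesic of length less than $2\pi$ meets the cap. A vertex of $L$ of valence $d$ has cone angle $d\pi\geq2\pi$. So $S$ is locally $\CAT1$.

By \cite[II.4.16]{BH99}, $S$ is $\CAT 1$ if it has no closed geodesic of length less than $2\pi$. Such a geodesic would miss the cap. By Clairaut's relation, $s$ would then be strictly monotone on each of its arcs in an annulus. Project the geodesic to $L$ by setting $\rho=0$. The projection cannot backtrack where the geodesic meets $L$, since both branches would then make an angle less than $\pi/2$ with one direction of $L$. So the projection has length at least $\operatorname{girth}(L)$. Projecting multiplies lengths by at most $1/c$, and this contradicts the choice of $c$.

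For the last property, suppose that a geodesic arc of length less than $\pi$ meets $L$ exactly in its endpoints. Along it $\rho<\pi/2$. In this range $f'/f\geq-\tan\rho$, because $f'\cos\rho+f\sin\rho$ vanishes at $0$ and is nondecreasing. The geodesic equation $\ddot\rho=(f'/f)(1-\dot\rho^2)$ then shows that $y=\sin\rho$ satisfies $\ddot y+y\geq0$. By Sturm comparison, such a function cannot be positive between two zeros less than $\pi$ apart.
\end{proof}

Write $\Cone(S)$ for the hyperbolic cone on $S$. It is $\CAT{-1}$ by Berestovskii's theorem \cite[II.3.14]{BH99}, and the last property says that $\Cone(L)$ is convex in it.

\subsection{Closing up}
The last two steps of the next proof follow known Riemannian extension arguments \cite{PV16,CEG23}. In particular, the use of subgroup separability to close the ends in dimension $3$ appears in work of Guedes Bonthonneau \cite{GB23}.

\begin{proposition}\label{prop:thicken}
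Let $Y$ be a finite connected complex of hyperbolic triangles in which every edge is used at least twice and every vertex is large. Let $L_v\subset S_v$ be coherent embeddings. Then there is a compact connected orientable $3$-manifold $M$, whose boundary is one or two copies of $\bigsqcup_vS_v$, such that $\coneoff M$ is negatively curved and contains a rescaled copy of $Y$ as a locally convex subspace. Each cone point has a neighborhood that is a rescaled ball about the apex of some $\Cone(S_v)$.
\end{proposition}

\begin{proof}
\emph{A convex neighborhood.}
For each triangle $\tau$ and each of its two orientations, attach to $Y$ along $\tau\times\{0\}$ a slab $\tau\times[0,\epsilon)$ with the hyperbolic metric $dt^2+\cosh^2\!t\,ds_\tau^2$. Let $e$ be an oriented edge, with triangles $\tau_1,\dots,\tau_d$ in the cyclic order given by its initial vertex. Along $e\times[0,\epsilon)$, glue the slab of $\tau_i$ whose orientation induces $e$ to the slab of $\tau_{i+1}$ whose orientation induces $\bar e$. By coherence, $e$ and $\bar e$ prescribe the same gluings. Over the complement of the vertices we obtain an oriented hyperbolic cone $3$-manifold with cone angles $d\pi\geq2\pi$. It is locally $\CAT{-1}$.

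Give each $S_v$ the metric of Lemma~\ref{lem:surface}. Choose $r_0$ so that the balls of radius $3r_0$ about the vertices of $Y$ are disjoint and conical. Consider the open $\epsilon$-neighborhood of $\Cone(L_v)$ in $\Cone(S_v)$, with its nearest point projection to $\Cone(L_v)$. If $\epsilon$ is small, the part projecting to radii in $[r_0,3r_0]$ lies in the cone on the spherical collars. This part is therefore isometric to the corresponding part of the slabs. So we may replace the slabs over the $2r_0$-ball about $v$ by the part of this neighborhood that projects to that ball.

The resulting space $N$ is locally $\CAT{-1}$, and $Y$ is locally convex in it. It is an oriented $3$-manifold away from the vertices, where the links are the $S_v$. The complement $N\smallsetminus Y$ is smooth and Riemannian.

Locally, $d(\cdot,Y)$ is the distance to a convex set in a $\CAT{-1}$ space. So $u=\sinh d(\cdot,Y)$ satisfies $u''\geq u$ weakly along geodesics \cite{AB03}, and is strictly convex on $N\smallsetminus Y$. By Greene--Wu \cite{GW76}, $u$ can be uniformly approximated near any compact subset of $N\smallsetminus Y$ by smooth functions with positive Hessian. A regular level of such a function cuts out a compact connected neighborhood $N'$ of $Y$ with smooth strictly convex boundary.

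\smallskip\noindent\emph{Opening the ends.}
Let $t\leq0$ be the signed distance to $\partial N'$. It is smooth and convex on a collar $-\delta\leq t\leq0$, where the metric is $dt^2+h_t$. Choose a smooth, convex, nondecreasing function $\phi(t)$ that vanishes near $-\delta$ and equals $-\log(-2t/\delta)$ near $0$. Multiply the metric on the interior of $N'$ by $e^{2\phi}$. For an orthonormal pair $U,V$, the old and new sectional curvatures are related by
\[e^{2\phi}K_{\mathrm{new}}=K_{\mathrm{old}}-\nabla^2\phi(U,U)-\nabla^2\phi(V,V)+(U\phi)^2+(V\phi)^2-|\nabla\phi|^2.\]
The right side is at most $K_{\mathrm{old}}$, so the curvature stays negative. Now scale all lengths by $2/\delta$ and put $t=-e^{-r}$. Far out, the end corresponding to a component $\Sigma$ of $\partial N'$ has a metric
\begin{equation}\label{eq:end}
dr^2+e^{2r}h(r),
\end{equation}
where the metrics $h(r)$ on $\Sigma$ converge exponentially fast, with all derivatives.

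\smallskip\noindent\emph{Closing the ends.}
Choose a closed orientable hyperbolic $3$-manifold $W$ and a subset $Q\subset W$ as follows. If $\Sigma$ is a sphere, $Q$ is a point. If $\Sigma$ is a torus, $Q$ is a simple closed geodesic. Otherwise $Q$ is an embedded totally geodesic surface homeomorphic to $\Sigma$. This last case can be arranged by doubling a hyperbolic manifold with connected geodesic boundary of the right genus \cite{PZ96}.

In normal coordinates about $Q$, taken on one side if $Q$ is a surface, the hyperbolic metric is one of
\[dr^2+\sinh^2\!r\,ds^2_{S^2},\qquad dr^2+\sinh^2\!r\,d\theta^2+\cosh^2\!r\,dz^2,\qquad dr^2+\cosh^2\!r\,ds^2_Q.\]
Each has the form \eqref{eq:end}, for another exponentially convergent family $h'(r)$ on $\Sigma$.

Fix a smooth function $\zeta\colon\rr\to[0,1]$ that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. Replace $h(r)$ by
\[(1-\zeta(r/R))\,h(r)+\zeta(r/R)\,h'(r).\]
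On $[R,2R]$ these metrics stay in a $C^2$-precompact family, and their first two $r$-derivatives are $O(1/R)$ in $C^1$. The Gauss, Codazzi and Riccati equations show that the sectional curvatures there are $-1+O(1/R)$. Fix $R$ so that they are negative.

Finitely generated subgroups of $\pi_1(W)$ are separable \cite{Ago13}. By Scott's criterion \cite{Sco78}, there is a finite cover of $W$ in which $Q$ lifts with an embedded normal neighborhood of radius $3R$. If $Q$ is a surface, cut this cover along the lift and keep the component on the chosen side. Remove the region $r<2R$, and glue what remains to our end, truncated at $r=2R$. The metrics match smoothly, and the orientations can be chosen to match.

Do this for every end. If any totally geodesic boundary remains, double along it. The result is compact. Near each copy of $Y$ it is a rescaled copy of a neighborhood of $Y$ in $N$, and elsewhere it is a Riemannian manifold of negative curvature. After rescaling it is locally $\CAT{-1}$. Removing small open cones about the vertices leaves the manifold $M$.
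\end{proof}

\subsection{The hyperbolic structure on \texorpdfstring{$M$}{M}}

\begin{lemma}\label{lem:hyperbolic}
Suppose that all the surfaces $S_v$ in Proposition~\ref{prop:thicken} have the same genus $g\geq1$. Then $M$ is hyperbolic in the sense of Theorem~\ref{thm:main}\eqref{item:hyp}.
\end{lemma}

\begin{proof}
Let $X$ be the metric completion of the universal cover of the nonsingular part of $\coneoff M$. Up to homotopy, $X$ is $\widetilde M$ with a cone attached to each boundary component. The links of the cone points cover the surfaces $S_v$. They are $\CAT1$, since a loop of length less than $2\pi$ in $S_v$ lies in a convex ball of radius less than $\pi/2$, and this ball lifts. So $X$ is complete, simply connected and locally $\CAT{-1}$. By Cartan--Hadamard it is $\CAT{-1}$.

The complement of one cone point in $X$ is simply connected by van Kampen's theorem, and it retracts along geodesics onto the link of that point. Thus the links are simply connected, and $\partial M$ is incompressible. Since $g\geq1$, the links are planes, so $\widetilde M\simeq X$ is contractible. By the Poincar\'e conjecture, $M$ is irreducible.

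The group $\pi_1(M)$ acts freely away from the cone points. So a nontrivial element fixes at most one point of $X$, as otherwise it would fix a geodesic. It follows that $M$ is acylindrical.

Now let $\zz^2<\pi_1(M)$. If a nontrivial element of this subgroup fixes a point, then the whole subgroup fixes that point, and is peripheral. Otherwise its nontrivial elements have translation lengths bounded away from zero. Indeed, they move each small cone off itself, and act by deck transformations on the complement of the cones, which has compact quotient. Then $\zz^2$ acts faithfully and discretely by translations on the axis of one of its elements, which is impossible. So $M$ is atoroidal.

Thurston's hyperbolization theorem (see \cite{Kap01}) applies to a compact orientable irreducible, atoroidal, acylindrical $3$-manifold with nonempty incompressible boundary. It gives a finite-volume hyperbolic structure in which the tori are cusps and the other boundary components are totally geodesic.
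\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:complex}]
Let $K$ be the complex of Proposition~\ref{prop:seed}, with equilateral Euclidean triangles. All its angles lie in $(\pi/4,\pi/2)$. Each link covers $\Lambda_{2m}$, which is obtained from the $8$-cycle by a sequence of doublings.

Apply Lemma~\ref{lem:undo} at a vertex of $K$, then at the new vertex $o$, and so on down the tower. The last central vertex has an $8$-cycle as its link, with angles greater than $\pi/4$, so it is good. After treating all three vertices of $K$, every vertex is good or a join vertex. Proposition~\ref{prop:hyperbolize} now gives a locally $\CAT{-1}$ complex $Y\simeq K$ whose links embed coherently in tori.

The group $\pi_1(Y)$ has property (T). Since $Y$ is finite and aspherical, this group is torsion-free. It is nontrivial because $\chi(Y)>1$, and so it is infinite.
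\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\geq3$, let $I_n$ be Bourdon's building with pentagonal chambers and links $K_{n,n}$. Its boundary has conformal dimension
\begin{equation}\label{eq:confdim}
1+\frac{\log(n-1)}{\operatorname{arccosh}(3/2)}
\end{equation}
by \cite[Th\'eor\`eme 1.1]{Bou97}. The graph product of five copies of $\zz/n$ over a pentagon acts on $I_n$. Its commutator subgroup acts freely, with compact quotient $B_n$ having $5n^3$ vertices.

Give $B_n$ regular Euclidean pentagons. Every vertex is then a join vertex, with the constant matrix $\pi/2$ as a model. Let $B_n'\simeq B_n$ be the complex given by Proposition~\ref{prop:hyperbolize}.

Let $Y$ be the complex from the previous proof. Form $Y_n=Y\vee B_n'$ by identifying two vertices whose links are circles. The new link is a pair of circles, so the new vertex is large and the links still embed coherently in tori. Add $g-1$ handles to each torus, away from the link. Apply Proposition~\ref{prop:thicken} to obtain $M_n$. All components of $\partial M_n$ have genus $g$, and \eqref{item:neg} holds. Item \eqref{item:hyp} is Lemma~\ref{lem:hyperbolic}.

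The compact subspaces $Y$ and $B_n'$ are locally convex in $\coneoff M_n$. Their fundamental groups therefore inject as quasiconvex subgroups. For $Y$, this gives \eqref{item:T}.

For $B_n'$, it shows that $\partial I_n$ embeds quasisymmetrically in the boundary of $\pi_1(\coneoff M_n)$. So the conformal dimension of that boundary is at least \eqref{eq:confdim}, which tends to infinity. Conformal dimension is a finite quasi-isometry invariant of hyperbolic groups \cite{MT10}. After passing to a subsequence, no two of the groups are quasi-isometric. Finally, $\chi(\coneoff M_n)$ is $g$ times the number of singular points, and this number tends to infinity. This proves \eqref{item:qi}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
We argue as in \cite[Corollary 1.4]{MR26}. The Haagerup property passes to subgroups, and an infinite group with property (T) does not have it. A proper action on a $\CAT0$ cube complex would imply the Haagerup property. If $\pi_1(\coneoff M_n)$ were virtually RFRS, then a finite-index subgroup of $\pi_1(Y)$ would surject onto $\zz$, contrary to property (T).
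\end{proof}

\section{Questions}\label{sec:questions}

Theorem~\ref{thm:main} gives property (T) only for a subgroup. Our closing-up procedure attaches large pieces of hyperbolic manifolds, and the criterion of \S\ref{sec:seed} says nothing about them.

\begin{question}
Can the fundamental group of a closed negatively curved $3$-pseudomanifold have property (T) if all its singular links are tori?
\end{question}

We have minimized the genus of the singular points, but their number is enormous.

\begin{question}
Is there an incubulable example with a single singular point, whose link is a torus?
\end{question}

The metric on $\coneoff M_n$ is not built from the hyperbolic metric on $M_n$, and for $g=1$ we have no control over the shapes of the cusps.

\begin{question}
Is there a universal constant $C$ such that $\pi_1(\coneoff M)$ is cubulable whenever $M$ is a finite-volume hyperbolic $3$-manifold with disjoint embedded cusps on which all slopes have length at least $C$?
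\end{question}

\end{document}
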